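\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Ic}{\mathcal I}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
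\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Magnetic resonances for exterior problems]
{Sharp counting and localization of magnetic resonances for exterior problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the 3D Schr\"odinger operator with constant magnetic field of
strength $b>0$ outside a compact Lipschitz obstacle, with Dirichlet, Neumann or
Robin condition, and its resonances $\Lambda_q+k_n^2$ near a Landau level
$\Lambda_q$. With no spectral assumption on the obstacle, we determine their
counting function up to a bounded error. We prove that the $k_n$ lie on one side
of the imaginary axis and that their angles with this axis have a finite sum.
No weight tending to infinity can be inserted in this sum, even for smooth
obstacles. Finally, embedded eigenvalues cannot accumulate if the contour of the
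obstacle has thickness less than $\pi/\sqrt{2b}$ in the direction of the field,
and this constant is optimal.
\end{abstract}

\maketitle

\section{Introduction}

In the plane, a compactly supported perturbation of fixed sign splits each
Landau level into an infinite cluster of eigenvalues. For potentials the rate of
accumulation was found in \cite{RW}, and Filonov and Pushnitski \cite{FP} related
it to the logarithmic capacity of the support. For obstacles we refer to
\cite{PR} (Dirichlet condition), \cite{Pe} (Neumann condition) and \cite{GKP}
(Robin condition).

In dimension three the Landau levels are thresholds of the continuous spectrum,
and the clusters consist of resonances. This was established for potentials by
Bony, Bruneau and Raikov \cite{BBR1,BBR2}, and for obstacles by Bruneau and Sambou
\cite{BS}. The spectral shift function of an obstacle was later studied by
Bruneau and Raikov \cite{BR}. The present paper sharpens the main theorem of
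\cite{BS}.

Let $b>0$, $A=\frac b2(-x_2,x_1,0)$ and $\nabla^A=\nabla-iA$. In
$L^2(\R^3)=L^2(\R^2)\otimes L^2(\R)$ we consider
\[
H_0=-(\nabla^A)^2=H_{\rm Landau}\otimes I-I\otimes\partial_{x_3}^2 .
\]
The eigenvalues of $H_{\rm Landau}$ are $\Lambda_j=(2j+1)b$,
$j\in\N=\{0,1,\dots\}$. We denote by $\Lc_j$ the eigenspaces and by $p_j$ the
eigenprojections. We write $\zeta=x_1+ix_2$, and regard functions of $\zeta$ also
as functions on $\R^3$. The free resolvent is
\begin{equation}\label{R0}
R_0(z)=\sum_{j\in\N}p_j\otimes\frac{e^{-\sqrt{\Lambda_j-z}\,|x_3-y_3|}}
{2\sqrt{\Lambda_j-z}},
\end{equation}
where the second factor stands for an integral kernel. Fix $0<\delta<\sqrt b$ and
put $L^2_\pm=e^{\pm\delta\langle x_3\rangle}L^2$. As an operator from $L^2_-$ to
$L^2_+$, $R_0(z)$ continues holomorphically from $\Im z>0$ across
$\R\setminus\{\Lambda_j\}$. Likewise, $R_0(\Lambda_q+k^2)$ continues from the
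quadrant $\Re k>0$, $\Im k>0$ to a punctured disc around $k=0$
\cite[Proposition 1]{BBR1}.

An \emph{obstacle} is the closure $K$ of a non-empty bounded open subset of $\R^3$
with Lipschitz boundary $\Sigma$. It need not be connected. Let
$\Omega=\R^3\setminus K$ and let $\gamma\in L^\infty(\Sigma)$ be real. The Robin
operator $H^\gamma_\Omega$ is defined by the form
\[
Q^\gamma_\Omega(u)=\int_\Omega|\nabla^Au|^2dx+\int_\Sigma\gamma|u|^2d\sigma,
\qquad u\in H^1_A(\Omega)=\{u\in L^2(\Omega):\nabla^Au\in L^2(\Omega)\}.
\]
The case $\gamma=0$ is the Neumann operator. The Dirichlet operator
$H^\infty_\Omega$ is obtained by restricting the form to the closure of
$C_0^\infty(\Omega)$.

\begin{definition}
Let $l=\infty$ or $l=\gamma$. The resonances of $H^l_\Omega$ near $\Lambda_q$ are
the poles of the meromorphic continuation of
$(H^l_\Omega-\Lambda_q-k^2)^{-1}:L^2_-(\Omega)\to L^2_+(\Omega)$ from the above
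quadrant to $0<|k|<r_0$. The multiplicity of a resonance is the rank of the
residue in the variable $z=\Lambda_q+k^2$.
\end{definition}

For smooth $K$ and $\gamma$, Theorem 2.1 of \cite{BS} states that
\begin{equation}\label{old}
\#\{\text{resonances with } r<|k|<r_0\}\sim\frac{|\ln r|}{\ln|\ln r|}
\quad(r\searrow0),\qquad \Re k=o(|k|),
\end{equation}
with $\Im k\le0$ if $l=\infty$ and $\Im k\ge0$ if $l=\gamma$. It assumes that $K$
``does not produce an isolated resonance at $\Lambda_q$''. This is an
invertibility condition required by the abstract theory of \cite{BBR2}, and
\cite[Section 7]{BBR2} shows that it cannot be dropped from that theory. We shall
remove it for obstacles and bring both assertions of \eqref{old} to a sharp form.

The results are stated in Section \ref{s2}. In Section \ref{s3} we identify the
resonances with characteristic values. The main theorem is proved in Section
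\ref{s4}, except for an estimate on a Toeplitz-type operator, which is the subject
of Section \ref{s5}. Section \ref{s6} shows that the localization is optimal, and
Section \ref{s7} deals with embedded eigenvalues. The Appendix contains a lemma on
deformations of the obstacle.

\section{Statement of the main results}\label{s2}

Let $U\subset\C$ be the projection of the interior of $K$ along the $x_3$-axis, so
that $\overline U$ is the shadow of $K$. With $\Cp$ the logarithmic capacity, put
\[
\rho=\frac b2\,\Cp(\overline U)^2 .
\]
For $0<r<1$ let $\mathcal N(r)$ be the solution $x>e\rho$ of
$x\ln\frac{x}{e\rho}=|\ln r|$.

\begin{theorem}\label{T1}
Let $K$ be any obstacle, $l\in\{\infty,\gamma\}$, $q\in\N$, and let $r_0$ be small.
The resonances $\Lambda_q+k_n^2$ of $H^l_\Omega$ with $0<|k_n|<r_0$, repeated
according to multiplicity and ordered by non-increasing $|k_n|$, form an infinite
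sequence with the following properties.

\textup{\textbf{(i)}} We have $\ln|k_n|=-n\ln\frac{n}{e\rho}+O(\ln n)$, and
\[
\#\{n:\ |k_n|>r\}=\mathcal N(r)+O(1),\qquad r\searrow0 .
\]

\textup{\textbf{(ii)}} We have $\Im k_n<0$ if $l=\infty$ and $\Im k_n>0$ if
$l=\gamma$. In both cases $\Re k_n\le0$, with equality if $q=0$.

\textup{\textbf{(iii)}} The angles with the imaginary axis are summable:
\[
\sum_n\frac{|\Re k_n|}{|k_n|}<\infty .
\]
\end{theorem}

A counting function takes integer values, so the remainder in (i) cannot be
improved to $o(1)$ with a continuous main term. With $\ell=|\ln r|$,
\[
\mathcal N(r)=\frac{\ell}{\ln\ell}\Big(1+\frac{\ln\ln\ell}{\ln\ell}
+\frac{1+\ln\rho+o(1)}{\ln\ell}\Big).
\]
The first term is that of \eqref{old}. For the Neumann eigenvalues below
$\Lambda_0$, these three terms were obtained in \cite{BR}.

Assertion (iii) is optimal as well.

\begin{theorem}\label{T2}
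Let $q\ge1$, and let $\omega:(0,1)\to[1,\infty)$ satisfy $\omega(r)\to\infty$ as
$r\searrow0$. For the Dirichlet problem, and also for the Neumann problem, there
is an obstacle made of two smooth convex bodies for which
\[
\sum_n\omega(|k_n|)\frac{|\Re k_n|}{|k_n|}=\infty .
\]
\end{theorem}

We next ask whether $\Re k_n$ can vanish when $q\ge1$. For $l=\gamma$ this means
that $\Lambda_q+k_n^2$ is an embedded eigenvalue just below $\Lambda_q$. Such
eigenvalues are left out of the discreteness statement \cite[Corollary 2.3]{BS}.

\begin{theorem}\label{T3}
Let $q\ge1$ and $l\in\{\infty,\gamma\}$. Assume that
\begin{equation}\label{thin}
\diam\{x_3:\ (\zeta,x_3)\in K\}<\frac{\pi}{\sqrt{2b}}
\qquad\text{for every }\zeta\in\partial U .
\end{equation}
Then $\Re k_n<0$ for all large $n$.
\end{theorem}

Condition \eqref{thin} holds for every strictly convex body, and for any given
obstacle if the field is weak enough. By the spectral theorem, a point of
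$\R\setminus\{\Lambda_j\}$ is an eigenvalue if and only if it is a pole of the
resolvent continued from $\Im z>0$. Hence we obtain:

\begin{corollary}
Under \eqref{thin}, the only finite accumulation point of the eigenvalues of
$H^\gamma_\Omega$ is $\Lambda_0$, and it is approached only from below.
\end{corollary}

The constant in \eqref{thin} is the best possible.

\begin{theorem}\label{T4}
There is a smooth solid of revolution, diffeomorphic to a ball, for which the
diameters in \eqref{thin} all equal $\pi/\sqrt{2b}$ and the Neumann operator has
a sequence of embedded eigenvalues increasing to $\Lambda_1$.
\end{theorem}

Let us indicate what is added to the scheme of \cite{BBR2,BS}. The operator
function which describes the resonances has a non-negative imaginary part for real
values of its argument. Using this, we transform it into another function for
which the invertibility condition is always true. The angles in (iii) are then
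read from a determinant which compares the function with its adjoint. In fact (iii)
is Frostman's condition at the origin for the associated Blaschke product. The speed
of convergence in (iii) is limited by the speed of polynomial approximation on the
shadow, and this is arbitrarily slow when two parts of the shadow have a very flat
contact. Theorem \ref{T4} rests on destructive interference and on a fine tuning of
the shape, two mechanisms known to produce trapped modes in waveguides (see
\cite{CDN,CP}).

Below, $C$ denotes positive constants which may change from line to line. Scalar
products are linear in the first variable.

\section{Resonances as characteristic values}\label{s3}

\subsection{Auxiliary operators}
As in \cite{PR,BS}, we compare the resolvents at a point $-c<0$. We introduce a
sign $\eps$, Hilbert spaces $\Hc'\subset\Hc$ with scalar product $(\cdot,\cdot)$,
and operators $\tilde R(z)$ and $T$.

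For $l=\infty$ let $\eps=1$, $\Hc=H^1_A(\R^3)$, $\Hc'=\{u\in\Hc:u|_K=0\}$, and
\[
(u,u)=\|\nabla^Au\|_{L^2}^2+c\|u\|_{L^2}^2,\qquad
\tilde R(z)=(H^\infty_\Omega-z)^{-1}\oplus0,\qquad T=0 .
\]
For $l=\gamma$ let $\eps=-1$, $\Hc=H^1_A(\Omega)\oplus H^1(K)$,
$\Hc'=H^1_A(\R^3)$, and
\begin{gather*}
(u,u)=Q^\gamma_\Omega(u|_\Omega)+Q^{-\gamma}_K(u|_K)+c\|u\|_{L^2}^2,\\
\tilde R(z)=(H^\gamma_\Omega\oplus H_K^{-\gamma}-z)^{-1},\qquad
T=(H_K^{-\gamma}+c)^{-1}.
\end{gather*}
Here $H_K^{-\gamma}$ is the interior Robin operator, and $c\ge1$ is so large that
$(u,u)^{1/2}$ is equivalent to the natural norm. For the Dirichlet and Neumann
problems we take $c=1$. Note that $T:L^2(K)\to H^1(K)$ is compact.

Let $X=\Hc\ominus\Hc'$ and let $\iota:X\to L^2(\R^3)$ be the embedding. The
embedding of a form domain, multiplied by its adjoint, is the corresponding
resolvent at $-c$. Hence
\begin{equation}\label{ii}
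\iota\iota^*=\eps\big(R_0(-c)-\tilde R(-c)\big).
\end{equation}
Moreover,
\begin{equation}\label{norm}
\|\psi\|\asymp\|\psi\|_{H^1(K)},\qquad \psi\in X .
\end{equation}
Indeed, $\|\psi\|^2=(\psi,u)$ whenever $\psi-u\in\Hc'$. For $l=\infty$ take for $u$
a Sobolev extension of $\psi|_K$. For $l=\gamma$ take $\psi$ minus a Sobolev
extension of $\psi|_\Omega$; then $u$ is supported in $K$ and $\|u\|\le C\|\psi\|$.

For $l=\infty$ the restrictions $\psi|_K$, $\psi\in X$, fill $H^1(K)$. For
$l=\gamma$ their orthogonal complement in $H^1(K)$ is $H^1_0(K)$, so they are
exactly the solutions of $(H_0+c)u=0$ in $H^1(K)$. Thus, for $v\in H^1(K)$ with
$H_0v\in L^2(K)$, there is a unique $\tau v\in X$ such that
\begin{equation}\label{tau}
(\tau v)|_K=\eps\big(v-T(H_0+c)v\big).
\end{equation}
By \eqref{ii} we have $\iota^*=\tau R_0(-c)$, that is,
\begin{equation}\label{istar}
(\iota^*g)|_K=\eps\big(R_0(-c)g-Tg\big).
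\end{equation}
Since $R_0(-c)$ is bounded from $L^2_+$ to $H^2_{\rm loc}$, the operator $\iota^*$
extends to a compact operator $L^2_+\to X$. For $h\in\Lc_j$ and $\xi\in\R$ we get
\begin{equation}\label{wave}
\tau(e^{i\xi x_3}h)=(\Lambda_j+\xi^2+c)\,\iota^*(e^{i\xi x_3}h).
\end{equation}

\begin{lemma}\label{local}
Let $v_n\wto0$ in $H^1(K)$, with $H_0v_n$ bounded in $L^2(K)$. Then
$\tau v_n\wto0$ and $\|\tau v_n\|\le C\|v_n\|_{H^1(K)}+o(1)$. For
$\chi\in C_0^\infty(\R^3)$ we have $\tau(\chi v_n)-\chi\tau v_n\to0$ in $\Hc$.
\end{lemma}

\begin{proof}
As $T$ is compact, $(\tau v_n)|_K=\eps v_n+o(1)$ in $H^1(K)$. This gives the first
two claims, and it applies to $\chi v_n$ too. The form
\begin{equation}\label{comm}
(\chi u,u')-(u,\bar\chi u')=\langle u\nabla\chi,\nabla^Au'\rangle_{L^2}
-\langle\nabla^Au,u'\nabla\bar\chi\rangle_{L^2}
\end{equation}
is compact on $\Hc$, and $\bar\chi\Hc'\subset\Hc'$. Therefore
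$\dist(\chi\tau v_n,X)\to0$, and we conclude by \eqref{norm}.
\end{proof}

\subsection{Characterisation of the resonances}\label{ss32}
We use the following facts of the Gohberg--Sigal theory (see \cite{GS} and
\cite[Section 2]{BBR2}). Let $F$ be a holomorphic Fredholm-valued function on a
domain, invertible somewhere. Then $F^{-1}$ is meromorphic with principal parts of
finite rank, and its poles are the \emph{characteristic values} of $F$. Near a pole
$z_0$, up to invertible holomorphic factors,
$F=\operatorname{diag}((z-z_0)^{m_1},\dots,(z-z_0)^{m_s},I)$, and the multiplicity
of $z_0$ is $\sum m_i$. If $F_1$ is a second such function and
$\|F^{-1}F_1-I\|<1$ on a contour, then $F$ and $F_1$ have the same number of
characteristic values inside (Rouch\'e's theorem). If $F_1-F$ is holomorphic in the
trace class, the order of $\det(F_1F^{-1})$ at a point is the difference of the two
multiplicities.

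Put $w=z+c$, $\mathcal R_0=w+w^2R_0(z)$, $\tilde{\mathcal R}=w+w^2\tilde R(z)$ and
\[
F=\eps I+\iota^*\mathcal R_0\iota:X\to X .
\]
Apart from the multiplicities, the next statement is a version of
\cite[Proposition 3.3]{BS}.

\begin{proposition}
The resolvent of $H^l_\Omega$ continues meromorphically across
$\R\setminus\{\Lambda_j\}$ and to $0<|k|<r_0$. For small $r_0$, the resonances in
this punctured disc are the characteristic values of $F$, with the same
multiplicities.
\end{proposition}

\begin{proof}
For $\Im z>0$ we have $\mathcal R_0=(w^{-1}-R_0(-c))^{-1}$ and
$\tilde{\mathcal R}=(w^{-1}-\tilde R(-c))^{-1}$. So \eqref{ii} shows that $F$ is
invertible and
\begin{equation}\label{krein}
F^{-1}=\eps I-\iota^*\tilde{\mathcal R}\iota,\qquad
\tilde{\mathcal R}=\mathcal R_0-\mathcal R_0\iota F^{-1}\iota^*\mathcal R_0 .
\end{equation}
This gives the continuation.

Call \emph{degree} of a meromorphic operator function $\mathcal G$ at $z_0$ the
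dimension of the space of principal parts of $\mathcal G(z)h(z)$, with $h$
holomorphic. The degree does not increase when $\mathcal G$ is multiplied on either
side by a holomorphic function, or when such a function is added. The degree of
$F^{-1}$ is the multiplicity of the characteristic value. By \eqref{krein} it
equals the degree of $\tilde R$. Since $H_K^{-\gamma}$ has discrete spectrum, it
also equals the degree of $R(z)=(H^l_\Omega-z)^{-1}$ if $r_0$ is small.

Let $\sum_jR_j(z-z_0)^{-j}$ be the principal part of $R$. From $R(z)(H_0-z)g=g$,
$g\in C_0^\infty(\Omega)$, we get $\Ran R_{j+1}\subset\Ran R_j$. So the residues of
the functions $Rh$ fill exactly $\Ran R_1$. From $(H_0-z)R(z)h=h$, the principal
part $\sum_j u_j(z-z_0)^{-j}$ of $Rh$ satisfies $u_{j+1}=(H_0-z_0)u_j$. It is thus
determined by $u_1$, and the degree of $R$ is the rank of $R_1$.
\end{proof}

\subsection{Behaviour near a Landau level}
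Fix $q$ and write $k=i\ka$, so that $z=\Lambda_q-\ka^2$. From now on $F$ is a
function of $\ka$. Let $\xi_j=\xi_j(\ka)=\sqrt{2b(q-j)-\ka^2}$ for $j<q$, and define
\[
Jf=2^{-1/2}\tau f\quad(f\in\Lc_q),\qquad
\Ec(\ka)(h_{j,\pm})=\sum_{j<q,\ \pm}(4\xi_j)^{-1/2}
\tau(e^{\pm i\xi_jx_3}h_{j,\pm})\quad(h_{j,\pm}\in\Lc_j),
\]
with $\Ec=0$ if $q=0$. The $p_j$ have smooth kernels, so $J$ is Hilbert--Schmidt
and $\Ec$ is holomorphic in the Hilbert--Schmidt class.

\begin{lemma}\label{struct}
\textup{\textbf{(i)}} We have $F(\ka)=\eps I+L(\ka)+\ka^{-1}JJ^*$, with $L$
compact-valued and holomorphic near $0$. Moreover
$L'(0)=JJ_2^*+J_2J^*-J_1J_1^*$ for some bounded operators $J_1,J_2$.

\textup{\textbf{(ii)}} $L(\ka)-L(\bar\ka)^*=2i\,\Ec(\ka)\Ec(\bar\ka)^*$.

\textup{\textbf{(iii)}} For small $\ka$ with $\arg\ka=-\pi/4$, and $\psi\in X$,
\[
|\ka|^2\|\iota\psi\|^2+|\ka|^{-1}\|J^*\psi\|^2\le C\Im(F(\ka)\psi,\psi).
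\]
In particular $\|J^*F(\ka)^{-1}J\|\le C|\ka|$ on this ray.
\end{lemma}

\begin{proof}
The part of \eqref{R0} which is odd in $\ka$ is
\[
p_q\otimes\frac{\cosh\ka(x_3-y_3)}{2\ka}
=p_q\otimes\Big(\frac1{2\ka}+\frac\ka4(x_3^2+y_3^2-2x_3y_3)+O(\ka^3)\Big),
\]
and the even part is holomorphic. With \eqref{wave} this gives (i). For real $\ka$
only the terms $j<q$ of \eqref{R0} are not symmetric. Their imaginary parts are
$p_j\otimes(2\xi_j)^{-1}\cos\xi_j(x_3-y_3)$. This gives (ii) for real $\ka$, hence
for all $\ka$.

On the ray $z=\Lambda_q+i|\ka|^2$. Put $u=(I+wR_0(z))\iota\psi\in L^2$. Then
$\iota\psi=(I-wR_0(-c))u$, so that $\|\iota\psi\|\le C\|u\|$ and
$\Im(F\psi,\psi)=|\ka|^2\|u\|^2$. Let $u_q(x_3)=p_qu(\cdot,x_3)$. By \eqref{R0} and
\eqref{wave},
\[
\int_\R u_q\,dx_3=\Big(1+\frac w{\ka^2}\Big)\int_\R p_q\iota\psi\,dx_3
=\sqrt2\,\ka^{-2}J^*\psi .
\]
On the other hand $(H_0-z)u=(H_0+c)\iota\psi$ vanishes in $\Omega$. So, on each side
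of a fixed interval, $u_q$ is a constant vector times $e^{-\ka|x_3|}$. It follows
that $\|\int u_q\|\le C|\ka|^{-1/2}\|u\|$, which proves the inequality. For the last
claim, apply it to $\psi=F^{-1}Jf$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s4}

\subsection{Auxiliary results}
Let $\Dc$ be a compact self-adjoint operator of infinite rank whose singular values
satisfy $d_{n+p}/d_n\to0$ for some $p$. Let $\Pi$ be the orthogonal projection onto
$\ker\Dc$. For $0<\eta\le\frac12$ put
\[
\Gamma_\eta=\{\nu\neq0:\ \dist(\nu,\sigma(\Dc))\ge\eta|\nu|\}.
\]
Its complement in $\C\setminus\{0\}$ is the union of the discs
$\{|\nu-x|<\eta|\nu|\}$, $x\in\sigma(\Dc)\setminus\{0\}$. We call \emph{clusters}
the components of this union. Near $0$, a cluster consists of at most $p$ discs.
Also, $\Gamma_{1/2}$ contains arbitrarily small circles centred at $0$.

The argument for (i) below is that of \cite[Section 4]{BBR2}. It goes back to a lemma
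of Keldysh \cite[Chapter V]{GK}.

\begin{lemma}\label{pencil}
Let $P(\nu)=I+\Mc(\nu)-\Dc/\nu$, where $\Mc$ is compact-valued and holomorphic near
$0$, and $I+\Pi\Mc(0)$ is invertible.

\textup{\textbf{(i)}} $P(\nu)$ is invertible for small $\nu\in\Gamma_\eta$. As
$\nu\to0$ in $\Gamma_\eta$, $P(\nu)^{-1}$ tends strongly to
$(I+\Pi\Mc(0))^{-1}\Pi$, and the adjoints converge strongly too. Each cluster close
enough to $0$ contains as many characteristic values of $P$ as eigenvalues of $\Dc$.

\textup{\textbf{(ii)}} If $\Mc(\bar\nu)^*-\Mc(\nu)$ is holomorphic in the trace
class, then $\dd(\nu)=\det(P(\bar\nu)^*P(\nu)^{-1})$ has a limit $\dd_0$ of modulus
one as $\nu\to0$ in $\Gamma_\eta$.
\end{lemma}

\begin{proof}
On $\Gamma_\eta$, the operator $(I-\Dc/\nu)^{-1}$ and its adjoint are bounded by
$1/\eta$ and tend strongly to $\Pi$. Since $\Mc(0)$ is compact,
\[
P(\nu)=(I-\Dc/\nu)\big(I+\Pi\Mc(0)+o(1)\big),
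\]
with $o(1)$ in norm. This and Rouch\'e's theorem give (i). By (i),
$(\Mc(\bar\nu)^*-\Mc(\nu))P(\nu)^{-1}$ converges in trace norm, so $\dd$ has a
limit. Its modulus is one because $\dd(\nu)\overline{\dd(\bar\nu)}=1$.
\end{proof}

\subsection{Preliminary results}\label{ss42}
The following estimate is proved in Section \ref{s5}.

\begin{proposition}\label{toep}
The operator $J^*J$ has infinite rank, and its positive eigenvalues
$s_1\ge s_2\ge\cdots$ satisfy $\ln s_n=-n\ln\frac n{e\rho}+O(\ln n)$. In particular
$s_{n+p}/s_n\to0$ for some $p$.
\end{proposition}

The function $\eps F$ has the form required in Lemma \ref{pencil}, but it may
violate the invertibility condition. We modify it in three steps.

\medskip\noindent\emph{Step 1: adding an absorbing term.} Put
\[
\Phi(\ka)=\eps I+L(\ka)+iJJ^*,\qquad \mu=\frac{\ka}{1-i\ka},
\qquad\text{so that}\quad F=\Phi+\mu^{-1}JJ^* .
\]
For real $\ka$ we have $\Im\Phi=\Ec\Ec^*+JJ^*$. Hence $\ker\Phi\subset\ker J^*$, and
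$\ker\Phi\subset\ker F$ if $\ka\ne0$. So $\Phi$ is invertible somewhere, and
$\Phi^{-1}$ is meromorphic near $0$. Let $W=J^*\Phi^{-1}J$. For small real
$\ka\neq0$ and $\psi=\Phi^{-1}Jf$,
\[
\Im\langle f,Wf\rangle=\Im(\Phi\psi,\psi)=\|\Ec^*\psi\|^2+\|Wf\|^2 .
\]
Thus $\Im W\le0$, and
\begin{equation}\label{contr}
\|(I-2iW(\ka))f\|^2=\|f\|^2-4\|\Ec(\ka)^*\psi\|^2 .
\end{equation}
So $W$ is bounded on the real axis near $0$, and has no pole at $0$. Therefore
$W=J^*BJ$, where $B(\ka)$ is the regular part of the Laurent series of $\Phi^{-1}$
at $0$. The operator $B(0)$ inverts $\Phi(0)$ modulo operators of finite rank.
Consequently $B(0)-\eps I$ is compact and $\Im B(0)$ is of trace class.

Let $G(\ka)=\mu+W(\ka)$, acting in $\Lc_q$. In a punctured disc,
\begin{equation}\label{FG}
F^{-1}=\Phi^{-1}-\Phi^{-1}JG^{-1}J^*\Phi^{-1},\qquad
\mu G^{-1}=I-\mu^{-1}J^*F^{-1}J .
\end{equation}
Comparing degrees, we see that $F$ and $G$ have the same characteristic values there,
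with multiplicities.

\medskip\noindent\emph{Step 2: removing a finite-dimensional kernel.}
Let $Y=\overline{\Ran J}$ and let $B_Y$ be the compression of $B(0)$ to $Y$. Since
$\Im W(0)\le0$, we have $\Im B_Y\le0$. Hence $\ker B_Y=\ker B_Y^*$, and this space
has a finite dimension $n_1$. Let $Y_0=Y\ominus\ker B_Y$, let $B_0=\eps B_Y|_{Y_0}$,
and let $J_0$ be $J$ followed by the projection onto $Y_0$. Then $B_0$ is invertible,
$B_0-I$ is compact, $J_0$ has dense range in $Y_0$, and
\[
G=\mu(I+M(\ka))+W(0),\qquad W(0)=\eps J_0^*B_0J_0 .
\]
Here $M(\ka)=\mu^{-1}J^*(B(\ka)-B(0))J$ is holomorphic near $0$ in the trace class.
We have $\ker W(0)=\ker W(0)^*=\ker J_0$. Let $\Pi_0$ be the orthogonal projection
onto this space. The positive eigenvalues $\sigma_n$ of $J_0^*J_0$ satisfy
$s_{n+n_1}\le\sigma_n\le s_n$, so Proposition \ref{toep} holds for them too.

\begin{lemma}\label{auto}
The operator $I+\Pi_0M(0)$ is invertible.
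\end{lemma}

\begin{proof}
It suffices to prove injectivity. Let $f+\Pi_0M(0)f=0$. Then $W(0)f=0$, and
$h=(I+M(0))f$ belongs to $\ker\Pi_0=\overline{\Ran W(0)}$. Let $\ka\to0$ with
$\arg\ka=-\pi/4$. By \eqref{FG} and Lemma \ref{struct} (iii), $\mu G^{-1}$ stays
bounded. Hence $\mu G^{-1}W(0)=\mu-\mu^2G^{-1}(I+M)\to0$, and so $\mu G^{-1}h\to0$.
But $f=\mu G^{-1}(I+M(\ka))f=\mu G^{-1}h+o(1)$. Thus $f=0$.
\end{proof}

We record a consequence:
\begin{equation}\label{weak}
\text{if } \ka_n\to0,\quad \ka_n\ne0,\quad G(\ka_n)f_n=0,\quad \|f_n\|=1,
\qquad\text{then } f_n\wto0 .
\end{equation}
Indeed, $W(0)f_n\to0$ and $\Pi_0(I+M(\ka_n))f_n=0$. So any weak limit $f$ satisfies
$f+\Pi_0M(0)f=0$.

\medskip\noindent\emph{Step 3: linearization.} Put $\nu^2=-\eps\mu$, and define on
$\Lc_q\oplus Y_0$
\[
P(\nu)=\begin{pmatrix}I+M(\ka)&0\\0&B_0^{-1}\end{pmatrix}
-\frac1\nu\begin{pmatrix}0&J_0^*\\J_0&0\end{pmatrix}.
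\]
The Schur complement of the block $B_0^{-1}$ is $G/\mu$. So the characteristic values
of $P$ come in pairs $\pm\nu$, which correspond to the resonances, with
multiplicities. The second matrix is self-adjoint, its kernel is $\ker J_0\oplus0$,
and its non-zero eigenvalues are $\pm\sqrt{\sigma_n}$. In view of Lemma \ref{auto},
both parts of Lemma \ref{pencil} apply to $P$.

\subsection{End of the proof}
Write $k_n=i\ka_n$. Let $\mu_n$ be the corresponding values of $\mu$, and put
$\lambda_n=-\eps\mu_n$.

\medskip\noindent\emph{Proof of} (i). By Lemma \ref{pencil} (i) there is an integer
$n_0$ such that $\lambda_n=\sigma_{n+n_0}(1+O(\eta))$ for large $n$. This integer is
found by counting outside a small circle contained in $\Gamma_{1/2}$, so it does not
depend on $\eta$. Hence
\begin{equation}\label{one}
k_n=-i\eps\,\sigma_{n+n_0}(1+o(1)),\qquad n\to\infty .
\end{equation}
This gives the formula for $\ln|k_n|$. The derivative of $x\ln\frac x{e\rho}$ is
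asymptotic to $\ln x$. So the error $O(\ln n)$ amounts to a bounded shift of $n$,
and the counting formula follows.

\medskip\noindent\emph{Proof of} (ii). The sign of $\Im k_n$ is given by
\eqref{one}. Write $\ka_n=x_n+iy_n$ and take unit vectors $f_n\in\ker G(\ka_n)$. Then
\[
\|(I-2iW(\ka_n))f_n\|=\Big|\frac{1+i\ka_n}{1-i\ka_n}\Big|=1-2y_n+o(|y_n|).
\]
Since $W'(0)$ is compact, \eqref{weak} gives $(W(\ka_n)-W(x_n))f_n=o(|y_n|)$. Hence
\[
\|(I-2iW(x_n))f_n\|=1-2y_n+o(|y_n|).
\]
By \eqref{contr} the left side is at most $1$, and it equals $1$ if $q=0$. So for
large $n$ we have $\Re k_n=-y_n\le0$, with equality if $q=0$.

\medskip\noindent\emph{Proof of} (iii). The operators $P(\nu)$ and $P(-\nu)$ are
conjugate by $\operatorname{diag}(I,-I)$. So the determinant $\dd$ of Lemma
\ref{pencil} is a meromorphic function of $\lambda=\nu^2$. It has a zero at each
$\bar\lambda_n$ and a pole at each $\lambda_n$, which cancel when they coincide.

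Take small $r'<r$ such that $[r'/4,4r']$ and $[r/4,4r]$ contain no $\sigma_n$.
Arbitrarily small such numbers exist. Let $\mathcal S$ be the union of the circles
$|\lambda|=r$, $|\lambda|=r'$ and of the segment $[-r,-r']$. It corresponds to points
$\nu\in\Gamma_{1/2}$, so $|\dd/\dd_0-1|\le\frac12$ on $\mathcal S$. For
$r'<|\lambda_n|<r$ put
\[
\ell_n(\lambda)=\log\frac{\lambda-\bar\lambda_n}{\lambda-\lambda_n}
\]
(principal branch). This function is holomorphic off the segment
$[\lambda_n,\bar\lambda_n]$, which does not meet $\mathcal S$ by \eqref{one}. Its
mean over the outer circle is $\ell_n(\infty)=0$. Its mean over the inner circle is
$\ell_n(0)=-2i\arg\lambda_n$.

On $\mathcal S$, the function $\log(\dd/\dd_0)-\sum\ell_n$ is a continuous logarithm
of a function which is holomorphic and has no zeros in the closed annulus. Since
$\mathcal S$ is connected and contains the boundary circles, this logarithm extends
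holomorphically to the annulus. Its means over the two circles are therefore equal.
Consequently
\[
\Big|\sum_{r'<|\lambda_n|<r}\arg\lambda_n\Big|\le C,
\]
with $C$ independent of $r'$. Now $\arg\lambda_n=\arg(-\eps\ka_n)+O(|\ka_n|)$ and
$\sum|\ka_n|<\infty$. By (ii) the numbers $\arg(-\eps\ka_n)$ all have the same sign.
So they are summable, which is (iii). \qed

\section{Eigenvalues of the Toeplitz-type operator}\label{s5}

Let $\mathcal F$ be the space of entire functions with norm
$\|g\|_{\mathcal F}^2=\int_\C|g|^2e^{-b|\zeta|^2/2}$, and put
\[
D_jg=e^{-b|\zeta|^2/4}\Big(\partial_\zeta-\frac b2\bar\zeta\Big)^jg .
\]
Up to a constant factor, $D_j$ is unitary from $\mathcal F$ onto $\Lc_j$ (see
\cite[Section 5]{FP}). If $g$ is holomorphic near a point of a fixed bounded set,
then there $(H_0-\Lambda_j)D_jg=0$, and
\begin{equation}\label{Dj}
\partial_{\bar\zeta}^{\,j}\big(e^{b|\zeta|^2/4}D_jg\big)=j!\Big(-\frac b2\Big)^jg,
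\qquad |g^{(j+1)}|\le C|\nabla D_jg|+C\sum_{i\le j}|g^{(i)}| .
\end{equation}
Let $\Yc_j$ be the closure of $\Lc_j$ in $H^1(K)$.

\begin{lemma}\label{levels}
We have $\|D_jg\|_{H^1(K)}\asymp\|g\|_{H^{j+1}(K)}$ for $g\in\mathcal F$. If
$v_n\in\Yc_j$ and $v_n\wto0$, then $\dist(v_n,\Yc_i)\to0$ in $H^1(K)$ for every $i$.
\end{lemma}

\begin{proof}
Let $\mathcal A_j$ be the closure in $H^{j+1}(K)$ of the polynomials in $\zeta$. By
\eqref{Dj} and Rellich's theorem, $D_j:\mathcal A_j\to H^1(K)$ is injective with
closed range. So it is an isomorphism onto $\Yc_j$. The map $g\mapsto D_0g^{(j)}$
differs from $D_j$ by a compact operator. Its range is therefore closed, and equals
$\Yc_0$. Both maps have bounded right inverses on their ranges, and a compact
operator sends weakly null sequences to null sequences. This proves the second claim
when $i$ or $j$ is $0$, and hence in general.
\end{proof}

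\begin{proof}[Proof of Proposition \ref{toep}]
By \eqref{norm}, \eqref{tau} and Lemma \ref{levels},
$\|JD_qg\|\le C\|g\|_{H^{q+1}(K)}$. The reverse inequality holds on a subspace of
finite codimension, because $T$ is compact. By the min-max principle it suffices to
treat the eigenvalues $s_n'$ of the form $\|g\|^2_{H^{q+1}(K)}$ in $\mathcal F$. We
use the trial spaces of \cite[Section 4]{FP}, which are attributed there to Parfenov,
but we need estimates which lose only powers of $n$.

Let $m_{\rm eq}$ be the equilibrium measure of $\overline U$, write
$\Cp=\Cp(\overline U)$, and let
\[
\mathfrak g(\zeta)=\int\ln|\zeta-\zeta'|\,dm_{\rm eq}(\zeta')-\ln\Cp
\]
be the Green function. It is subharmonic on $\C$ and vanishes almost everywhere on
$\overline U$. After a magnetic translation we may assume that $m_{\rm eq}$ has
barycentre $0$. Let $\overline U\subset\{|\zeta|\le R-1\}$. Every point of $K$ is the
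vertex of a cone of fixed size contained in $K$. So Markov's inequality on segments
gives, for polynomials $g$ of degree at most $n$,
\begin{equation}\label{markov}
\|g'\|_{L^\infty(K)}\le Cn^2\|g\|_{L^\infty(K)},\qquad\text{hence}\qquad
\|g\|_{L^\infty(K)}\le Cn^3\|g\|_{L^2(K)} .
\end{equation}

\emph{Lower bound.} For such polynomials $|g|\le\|g\|_{L^\infty(K)}e^{n\mathfrak g}$
on $\C$, by the Bernstein--Walsh inequality \cite[Theorem 5.5.7]{Ra}. By Jensen's
inequality $e^{2\mathfrak g}\le\Cp^{-2}(|\zeta|^2+R^2)$. Hence
\[
\|g\|^2_{\mathcal F}\le\|g\|_{L^\infty(K)}^2\Cp^{-2n}
\int_\C(|\zeta|^2+R^2)^ne^{-b|\zeta|^2/2}\le Cn^6\,n!\,\rho^{-n}\|g\|_{L^2(K)}^2 .
\]
Thus $s'_{n+1}\ge C^{-1}n^{-6}\rho^n/n!$.

\emph{Upper bound.} We first construct small monic polynomials. Near infinity
$e^{\mathfrak g}=|\Xi|$, with $\Xi$ holomorphic and $\Xi(\zeta)\sim\zeta/\Cp$. Let
$\chi$ be a smooth function supported in $\{|\zeta|>R\}$ and equal to $1$ near
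infinity. H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}, with the subharmonic weight
$2n\mathfrak g$, gives a solution of
$\partial_{\bar\zeta}u=\zeta\,\Xi^n\partial_{\bar\zeta}\chi$ such that
\[
\int_\C|u|^2e^{-2n\mathfrak g}(1+|\zeta|^2)^{-2}
\le\int_\C|\zeta\,\partial_{\bar\zeta}\chi|^2 .
\]
Near infinity $u$ is holomorphic, hence $O(|\zeta|^n)$. So $\chi\zeta\,\Xi^n-u$ is a
polynomial of degree $n+1$ with leading coefficient $\Cp^{-n}$, and it is bounded in
$L^2(K)$ uniformly in $n$. By \eqref{markov}, there are monic polynomials
$P_n=\prod_{i\le n}(\zeta-a_i)$ with $\|P_n\|_{L^\infty(K)}\le Cn^3\Cp^n$. Projecting
the $a_i$ onto the disc $|\zeta|\le R$ does not increase this norm, so we assume
$|a_i|\le R$.

The functions $g=P_nh\in\mathcal F$, with $h$ entire, form a subspace of codimension
$n$. On the circle $|\zeta|=t=\sqrt{2n/b}$, the entire function
$h\prod_i(t-\bar a_i\zeta/t)$ has modulus $|g|\le Ce^{n/2}\|g\|_{\mathcal F}$. For
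$|\zeta|\le R$ and large $n$, the product has modulus at least
$t^n(1-R^2/t^2)^n\ge t^n/C$. By the maximum principle,
\[
\sup_{|\zeta|\le R}|h|^2\le C\Big(\frac{eb}{2n}\Big)^n\|g\|^2_{\mathcal F}.
\]
Cauchy's estimates for $h$ and \eqref{markov} for $P_n$ now give
$s'_{n+1}\le n^C(e\rho/n)^n$. We conclude by Stirling's formula.
\end{proof}

\section{Optimality of the localization}\label{s6}

In this section we prove Theorem \ref{T2}. Here $q\ge1$, the boundary condition is of
Dirichlet or Neumann type, and $c=1$. Here and in Section \ref{s7} we put
\[
\xi=\sqrt{2b},\qquad d=\frac{\pi}{2\xi}.
\]

\subsection{A necessary condition for weighted summability}
Let $S=I+\eps\Re L(0)$ and
\[
v=\sin(\xi x_3)\,D_{q-1}(\zeta^q/q!),\qquad y=\tau v\in\Ran\Ec(0).
\]
For a closed subspace $N\subset X$ we denote by $\Pi_N$ the orthogonal projection
onto $N$, and by $S_N$ the compression of $S$ to $N$. Let
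$\varpi(r)=\sqrt r+\sup_{s\le\sqrt r}1/\omega(s)$, which tends to $0$ with $r$.

\begin{lemma}\label{rate}
Assume that $S_N$ is invertible for $N=\ker J^*$. Then
\[
\Delta(r)=\big((S+r^{-1}JJ^*)^{-1}y,y\big)
\]
is defined and non-decreasing for small $r>0$, and
$\Delta(0+)=(S_N^{-1}\Pi_Ny,y)$. If the series in Theorem \ref{T2} converges, then
$\Delta(r)-\Delta(0+)=O(\varpi(r))$.
\end{lemma}

\begin{proof}
By Lemma \ref{pencil}, $(S+r^{-1}JJ^*)^{-1}$ exists and is bounded for small $r$, and
it tends strongly to $S_N^{-1}\Pi_N$. Its derivative in $r$ is non-negative. This
proves the first claims. It also shows that
\[
Z(r)=\Ec(0)^*(S+r^{-1}JJ^*)^{-1}\Ec(0)
\]
is non-decreasing and has a limit in trace norm at $0$. Put
$\alpha(r)=\tr\arctan Z(r)$. We have
$\alpha'=\tr((I+Z^2)^{-1}Z')\ge C^{-1}\tr Z'$, and $\Delta'\le C\tr Z'$ because
$y\in\Ran\Ec(0)$. So it suffices to bound $\alpha(r)-\alpha(0+)$.

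The compression of $I+\eps L(0)=S+i\eps\Ec(0)\Ec(0)^*$ to $N$ is injective, hence
invertible. Thus Lemma \ref{pencil} applies to $\eps F$ itself. Let
$\dd(\ka)=\det(F(\bar\ka)^*F(\ka)^{-1})$. By Lemma \ref{struct},
\[
\dd(\eps r)=\frac{\det(I-i\eps Z(r))}{\det(I+i\eps Z(r))}+O(r)
=e^{-2i\eps\alpha(r)}+O(r).
\]
Put $\theta_n=|\Im\ka_n|/|\ka_n|$, which is summable by Theorem \ref{T1}, and
\[
\mathfrak b(\ka)=\prod_n\frac{1-\ka/\bar\ka_n}{1-\ka/\ka_n}.
\]
The $n$th factor is at distance $2\theta_n|\ka|/|\ka-\ka_n|$ from $1$. Consider the
half-line $\eps\R_+$ and the small circles $|\ka|=r$ such that $[r/4,4r]$ contains no
$s_n$. On these sets
\[
|\mathfrak b(\ka)-1|\le C\sum_n\theta_n\frac{|\ka|}{|\ka|+|\ka_n|}
\longrightarrow0\qquad(\ka\to0).
\]
The function $\dd/\mathfrak b$ is holomorphic in a punctured disc and uniformly
bounded on these circles. So it is holomorphic at $0$. Consequently
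\[
\alpha(r)-\alpha(0+)\le Cr+C\sum_n\theta_n\frac r{r+|\ka_n|}.
\]
We conclude by splitting the sum at $|\ka_n|=\sqrt r$.
\end{proof}

\subsection{Two bodies whose shadows touch}
Fix a smooth even convex function $\vartheta\ge0$ with zero set $[-1,1]$. Let
$\theta>0$ and $a>0$ be small numbers, to be chosen in this order. Put $t_*=\theta a$
and $\phi_0(x_1)=a^2\vartheta(x_1/a)$. We call \emph{admissible} a smooth even convex
function $\phi\ge\phi_0$ whose zero set is an interval $[-t(\phi),t(\phi)]$ with
$t(\phi)\ge t_*$. The obstacle $K=K_\phi$ is the union of the two disjoint smooth
convex bodies
\[
K^\pm=\{x:\ \phi(x_1)+(x_2\mp a)^2+(x_3\mp d)^2\le a^2\}.
\]
Their shadows lie in $\{\pm x_2\ge0\}$ and meet along $[-t(\phi),t(\phi)]$.

For $t_*\le t\le t(\phi)$, let $U_{\phi,t}=U\cup(-t,t)$. This is an open subset of
$\C$, star-shaped with respect to $0$. Put
\begin{gather*}
E(\phi,t)=\{f\in H^1(K):\ f=D_qg\text{ with $g$ holomorphic in }U_{\phi,t}\},\\
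N(\phi,t)=(\tau E(\phi,t))^\perp .
\end{gather*}
Above a point with $|x_1|\le t(\phi)$ and $|x_2|\le a$, the thickness of $K$ is at
least $\sqrt{a|x_2|}$. By the Cauchy--Schwarz inequality, functions $f$ of $\zeta$
therefore satisfy
\begin{equation}\label{CS}
\int_{|x_1|<t(\phi),\,|x_2|<a}|f|\,dx_1dx_2\le Ca^{1/2}\|f\|_{L^2(K)} .
\end{equation}

Let $\mathcal P$ replace a function on $K$ by its mean on each body. On $K$ we have
$A=O(a)$. So in the Neumann case the Poincar\'e inequality for convex sets gives
\begin{equation}\label{TP}
T=\mathcal P+O(a)\quad\text{as an operator }L^2(K)\to H^1(K).
\end{equation}
For small $a$ the operator $I-(\Lambda_q+1)T$ is thus invertible on $H^1(K)$. By
\eqref{tau}, $\tau$ is then bounded below on the solutions of $(H_0-\Lambda_q)u=0$ in
$H^1(K)$. The same is clear in the Dirichlet case.

\begin{lemma}\label{mosco}
We have $N(\phi,t(\phi))=\ker J^*$. Let $\phi_n\ge\phi$ be admissible functions with
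$\phi_n\to\phi$ in $C^\infty(\R)$, and let $t_n\in[t_*,t(\phi_n)]$ tend to $t$. Then,
with the identifications of Lemma \ref{deform},
$\Pi_{N(\phi_n,t_n)}\to\Pi_{N(\phi,t)}$ strongly.
\end{lemma}

\begin{proof}
Let $f=D_qg\in E(\phi,t)$. We first check that $g\in H^{q+1}(K)$. Exhaust the
interior of $K^\pm$ by homothetic copies $K'$, all containing a fixed closed ball
$K''$. Ehrling's inequality
$\|g\|_{H^q(K')}\le\eta\|g\|_{H^{q+1}(K')}+C_\eta\|g\|_{L^2(K'')}$ holds uniformly in
$K'$. Together with \eqref{Dj}, it bounds $\|g\|_{H^{q+1}(K')}$ uniformly.

For $\lambda<1$ put $g_\lambda(\zeta)=g(\lambda\zeta)$. On $K^\pm$ this is the
composition of $g$ with a homothety centred at $(0,0,\pm d)\in K^\pm$. So
$g_\lambda\to g$ in $H^{q+1}(K)$ and $D_qg_\lambda\to f$ in $H^1(K)$ as
$\lambda\nearrow1$. If $t=t(\phi)$, then $g_\lambda$ is holomorphic in a star-shaped
neighbourhood of $\overline U$. By Runge's theorem $\Lc_q$ is dense in
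$E(\phi,t(\phi))$, which is the first claim.

For the second claim we need two facts. First, a dense subset of $\tau E(\phi,t)$
consists of limits of elements of $\tau E(\phi_n,t_n)$. This follows from Lemma
\ref{deform}, since $D_qg_\lambda\in E(\phi_n,t_n)$ for large $n$. Second, any weak
limit of elements $\tau f_n$, $f_n=D_qg_n\in E(\phi_n,t_n)$, belongs to
$\tau E(\phi,t)$. Indeed, the norms $\|f_n\|_{H^1(K_{\phi_n})}$ are bounded. By
\eqref{CS}, $f_n$ is bounded in $L^1$ on each compact subset of $U_{\phi,t}$, for large
$n$. By \eqref{Dj}, the holomorphic functions $g_n$ are bounded as distributions, so
a subsequence converges locally uniformly in $U_{\phi,t}$. Hence the weak limits of
$f_n$ lie in $E(\phi,t)$, and Lemma \ref{deform} applies again.
\end{proof}

When $S_N$ is invertible for $N=N(\phi,t)$, we put
\[
\Ic(\phi,t)=(S_N^{-1}\Pi_Ny,y).
\]
Since $S-I$ is compact, $\Pi_N(S-I)\Pi_N$ converges in norm along the sequences of
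Lemma \ref{mosco}. So if $\Ic(\phi,t)$ is defined, then $\Ic(\phi_n,t_n)$ is defined
for large $n$, and
\begin{equation}\label{Icont}
\Ic(\phi_n,t_n)\to\Ic(\phi,t).
\end{equation}

\begin{lemma}\label{start}
One can choose $\theta$ and $a$ so that $\Ic(\phi_0,t)$ is defined for
$t_*\le t\le a$, and $\Ic(\phi_0,t_*)<\Ic(\phi_0,a)$.
\end{lemma}

\begin{proof}
Let $K=K_{\phi_0}$. Its two components are fixed bodies scaled by $a$. We scale the
extension operators used for \eqref{norm}, subtracting the mean before extending in
the Neumann case. In that case \eqref{norm} holds uniformly in $a$. In the Dirichlet
case we get $\|\psi\|\le C(\|\nabla\psi\|_{L^2(K)}+a^{-1}\|\psi\|_{L^2(K)})$. With
\eqref{TP} we find, for solutions of $(H_0-\Lambda_q)u=0$ and uniformly in $a$,
\begin{equation}\label{scaled}
C^{-1}\|u\|_{H^1(K)}\le\|\tau u\|
\le C\big(\|\nabla u\|_{L^2(K)}+a^{-1}\|u\|_{L^2(K)}\big).
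\end{equation}
On $K^\pm$ we have $v\mp\zeta=O(a^2)$ and $\nabla(v\mp\zeta)=O(a)$. In particular
$\|y\|^2=O(a^3)$.

\emph{Step 1.} We show that, for fixed $\theta$ and $a\to0$, uniformly in
$t\in[t_*,a]$,
\begin{equation}\label{Iapp}
\Ic(\phi_0,t)=\dist(y,\tau E(\phi_0,t))^2+o(a^3).
\end{equation}
Let $g$ be a unit vector of $L^2_+$. By Sobolev's inequalities, $R_0(-1)g$ is bounded
on $K$ and its gradient is $O(a)$ in $L^2(K)$. In the Dirichlet case \eqref{istar}
gives $\|\iota^*g\|=O(a^{1/2})$. So $S=I+o(1)$, which proves \eqref{Iapp}.

In the Neumann case let $\chi_1$ and $\chi_2$ be the functions $1$ and $\sgn x_2$ on
$K$, normalized in $L^2(K)$, and let $\psi_i=\iota^*\chi_i$. By \eqref{istar} and
\eqref{TP}, $\iota^*=\sum_i\langle\cdot,\chi_i\rangle\psi_i+o(1)$ on $L^2_+$, and the
$\psi_i$ are orthonormal up to $o(1)$. The regular part of $R_0$ at $\ka=0$ is locally
compact, and $\chi_i\wto0$. Hence
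\[
S=I-(\Lambda_q+1)\sum_{i=1,2}(\cdot,\psi_i)\psi_i+o(1).
\]
Let $N=N(\phi_0,t)$. The function $f_0=D_q(\zeta^q/q!)=1+O(|\zeta|^2)$ satisfies
$|K|^{-1/2}\tau f_0=\Lambda_q\psi_1+o(1)$. So $\Pi_N\psi_1=o(1)$. Next, for solutions
$u$ as above,
\[
(\tau u,\psi_2)=\Lambda_q\langle u,\chi_2\rangle+o(\|u\|_{H^1(K)}).
\]
In particular $(y,\psi_2)=o(a^{3/2})$. For $f\in E(\phi_0,t)$, apply \eqref{CS} to
$\nabla f$, and the Poincar\'e inequality on $K^\pm$ and on the disc $|\zeta|<t_*$.
This shows that the means of $f$ on $K^+$ and $K^-$ differ by at most
$C_\theta a^{-1/2}\|\nabla f\|_{L^2(K)}$. Thus
$|\langle f,\chi_2\rangle|\le C_\theta a\|f\|_{H^1(K)}$, and therefore
$\Pi_N\psi_2=\psi_2+o(1)$. It follows that $S_N$ is within $o(1)$ of the operator
equal to $-\Lambda_q$ on $\Pi_N\psi_2$ and to $1$ on its orthogonal complement. So
$S_N$ is invertible and \eqref{Iapp} holds.

\emph{Step 2.} We claim that $\dist(y,\tau E(\phi_0,a))^2\ge a^3/C$ for small $a$.
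Otherwise, by \eqref{scaled}, there are a sequence $a\to0$ and functions
$f\in E(\phi_0,a)$ with $\|v-f\|_{H^1(K)}=o(a^{3/2})$. By \eqref{CS}, on the square
$(-a,a)^2$,
\[
\int|\partial_\zeta f-\sgn x_2|=o(a^2),\qquad \int(|f|+|\nabla f|)=O(a^2).
\]
The equation $(H_0-\Lambda_q)f=0$ holds in the whole square, so
$\int|\partial_{\bar\zeta}\partial_\zeta f|=O(a^2)$. Hence
$(\partial_\zeta f)(a\,\cdot)$ tends to $\sgn x_2$ in $L^1((-1,1)^2)$, while its
$\bar\zeta$-derivative tends to $0$. This is absurd, because $\sgn x_2$ is not
holomorphic.

\emph{Step 3.} Take $\beta\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$, and let
$\mathcal C(\zeta)=\frac1{\pi i}\int_\R\frac{\beta(s)\,ds}{s-\zeta}$. This function
is smooth up to the boundary in each half-plane, its jump across $\R$ is $2\beta$,
and $|\mathcal C^{(j)}|\le C_j(1+|\zeta|)^{-1-j}$. Hence
\[
g=\frac{\zeta^{q+1}}{(q+1)!}\big(\sgn x_2-\mathcal C(\zeta/t_*)\big)
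\]
is holomorphic in $U_{\phi_0,t_*}$. The image of the first term under $D_q$ differs
from $v$ on $K$ by $O(a^2)$, with a gradient $O(a)$. The $j$th derivative of the
second term is $O(t_*(t_*+|\zeta|)^{q-j})$. So its image under $D_q$ is $O(t_*)$, with
a gradient $O(t_*/|\zeta|)$. The thickness of $K$ above $\zeta$ is
$O(\sqrt{a|\zeta|})$. Thus \eqref{scaled} gives
\[
\dist(y,\tau E(\phi_0,t_*))^2\le C(\theta^2a^3+a^5).
\]
The constants of Steps 2 and 3 do not depend on $\theta$. We take $\theta$ small, and
then $a$ small.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
By Lemmas \ref{mosco} and \ref{start}, $\phi_0$ has a closed neighbourhood
$\mathcal U$ in $C^\infty(\R)$ such that $\Ic(\phi,t)$ is defined for all admissible
$\phi\in\mathcal U$ and all $t\in[t_*,t(\phi)]$. For these $\phi$, Lemma \ref{rate}
applies and $\Delta_\phi(0+)=\Ic(\phi,t(\phi))$. We construct admissible functions
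$\phi_j$ in the interior of $\mathcal U$, and numbers $0<r_i'<r_i<2^{-i}$, such that
\begin{equation}\label{ind}
\Ic(\phi_j,t_*)<\Ic(\phi_j,t(\phi_j)),\qquad
\Delta_{\phi_j}(r_i)-\Delta_{\phi_j}(r_i')>i\,\varpi(r_i)\quad(0\le i<j).
\end{equation}
The case $j=0$ is Lemma \ref{start}. Suppose that $\phi_j$ is given. By \eqref{Icont},
$\Ic(\phi_j,\cdot)$ is continuous. So there is $t'\in(t_*,t(\phi_j))$ with
\[
\Ic(\phi_j,t_*)<\Ic(\phi_j,t')<\Delta_{\phi_j}(0+).
\]
Choose $r_j<2^{-j}$ so small that
$\Delta_{\phi_j}(r_j)-\Ic(\phi_j,t')>j\varpi(r_j)$. Put
$\phi_{j+1}=\phi_j+\eta\,\vartheta(\cdot/t')$, so that $t(\phi_{j+1})=t'$ for every
$\eta>0$. As $\eta\to0$, Lemma \ref{deform} gives
$\Delta_{\phi_{j+1}}(r)\to\Delta_{\phi_j}(r)$ at each $r>0$ where the latter is defined.
On the other hand, \eqref{Icont} gives
\[
\Delta_{\phi_{j+1}}(0+)\to\Ic(\phi_j,t'),\qquad
\Ic(\phi_{j+1},t_*)\to\Ic(\phi_j,t_*).
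\]
So \eqref{ind} holds for $j+1$ if we take $\eta$ small and then $r_j'$ small. We also
require $\|\phi_{j+1}-\phi_j\|_{C^j([-j,j])}\le2^{-j}$.

The limit $\phi$ of the $\phi_j$ is admissible and belongs to $\mathcal U$. By Lemmas
\ref{deform} and \ref{rate}, for all large $i$,
\[
\Delta_\phi(r_i)-\Delta_\phi(0+)\ge\Delta_\phi(r_i)-\Delta_\phi(r_i')
\ge i\,\varpi(r_i).
\]
By Lemma \ref{rate}, the weighted series diverges for $K_\phi$. \qed

\section{Embedded eigenvalues}\label{s7}

\subsection{Proof of Theorem \ref{T3}}
We use the notation of Section \ref{s4}. Suppose that $\ka_n$ is real along a
subsequence, to which we restrict ourselves. Take $0\neq\psi_n\in\ker F(\ka_n)$ and put
$f_n=\mu_n^{-1}J^*\psi_n$. Then
\[
\Phi(\ka_n)\psi_n=-Jf_n,\qquad G(\ka_n)f_n=0,\qquad \Ec(\ka_n)^*\psi_n=0 .
\]
The last relation holds because $\Im F(\ka_n)=\Ec\Ec^*$.

\medskip\noindent\emph{Step 1: $\|\psi_n\|\le C\|f_n\|$.}
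Otherwise we may assume $\|\psi_n\|=1$ and $f_n\to0$. Then $\Phi(0)\psi_n\to0$, so a
subsequence of $\psi_n$ converges to a unit vector $\psi\in\ker\Phi(0)$. Since
$\Im\Phi(0)\ge JJ^*$, we have $\Phi(0)^*\psi=0$ and $J^*\psi=0$. Hence
\[
0=(F(\ka_n)\psi_n,\psi)=\big((L(\ka_n)-L(0))\psi_n,\psi\big).
\]
Dividing by $\ka_n$ gives $(L'(0)\psi,\psi)=0$. By Lemma \ref{struct} (i) this means
$J_1^*\psi=0$, and then $(L'(0)\psi_n,\psi)=\mu_n(J_2f_n,\psi)=o(\ka_n)$. Dividing by
$\ka_n^2$ now gives $(L''(0)\psi,\psi)=0$. So $(F(\ka)\psi,\psi)=O(\ka^3)$, which
contradicts Lemma \ref{struct} (iii).

\medskip\noindent\emph{Step 2: a weakly null sequence.}
Normalize $\|f_n\|=1$, so that $\psi_n$ is bounded. Let $\mathcal Z$ be the kernel of
the compression of $\eps I+L(0)$ to $Y^\perp=\ker J^*$. Taking imaginary parts, we see
that $\Ec(0)^*$ vanishes on $\mathcal Z$. Let $\psi_n'$ be the component of $\psi_n$
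orthogonal to $\mathcal Z$. By \eqref{weak} we have $Jf_n\to0$, so
\[
|\mu_n|=|(\psi_n',Jf_n)|=o(\|\psi_n'\|).
\]
Put $e_n=\psi_n'/\|\psi_n'\|$. Both $J^*\psi_n'$ and
$\Pi_{Y^\perp}(\eps I+L(0))\psi_n'$ are $O(\ka_n)$. Hence
\[
J^*e_n\to0,\qquad \Pi_{Y^\perp}(\eps I+L(0))e_n\to0 .
\]
Every weak limit of $e_n$ thus lies in $\mathcal Z\cap\mathcal Z^\perp$. So
$e_n\wto0$, and consequently $\Pi_{Y^\perp}e_n\to0$. By \eqref{tau},
$\tau:\Yc_q\to X$ has closed range, equal to $Y$. Using a bounded right inverse, we get
\[
e_n=\tau v_n+o(1),\qquad v_n\in\Yc_q,\qquad v_n\wto0 .
\]
Finally, let $h\in\Lc_{q-1}$. We have $\xi_{q-1}(\ka_n)=\xi+O(\ka_n^2)$, and therefore
\[
(\tau(e^{i\xi x_3}h),\psi_n')
=\big(\tau((e^{i\xi x_3}-e^{i\xi_{q-1}(\ka_n)x_3})h),\psi_n\big)
=O(\ka_n^2)\|h\|_{H^1(K)} .
\]
Hence, uniformly in $h\in\Lc_{q-1}$,
\begin{equation}\label{orth}
(\tau(e^{i\xi x_3}h),e_n)=o(1)\|h\|_{H^1(K)} .
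\end{equation}

\medskip\noindent\emph{Step 3: the limit of the energy densities.}
Along a subsequence, $|\nabla^Ae_n|^2dx$ converges vaguely to a positive measure
$\mathfrak m$. Here the gradient is taken separately in $K$ and in $\Omega$. By Lemma
\ref{local},
\begin{equation}\label{meas}
(\tau(\chi v_n),e_n)=(\chi e_n,e_n)+o(1)\longrightarrow\int\chi\,d\mathfrak m,
\qquad\chi\in C_0^\infty(\R^3).
\end{equation}
Taking $\chi=1$ near $K$, we see that $\mathfrak m\neq0$. By elliptic regularity
$v_n\to0$ in $C^1_{\rm loc}(U)$. So $\mathfrak m$ is supported in
$K\cap(\partial U\times\R)$.

Fix $\lambda\in\C\setminus\partial U$. By Lemma \ref{levels} there are polynomials
$g_n$ with $D_0g_n-v_n\to0$ in $H^1(K)$. We may assume $g_n(\lambda)=0$. Indeed, in a
normed space the distance from a weakly null sequence to the kernel of a linear
functional tends to $0$: this is clear if the functional is bounded, and otherwise its
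kernel is dense.

Let $\chi_\lambda\in C^\infty(\C)$ equal $(\zeta-\lambda)^{-1}$ outside a closed disc
centred at $\lambda$ which does not meet $\partial U$. Then
$D_0(g_n/(\zeta-\lambda))-\chi_\lambda v_n\to0$ in $H^1(K)$. When $\lambda\in U$, we use
here that $g_n/(\zeta-\lambda)\to0$ locally uniformly in $U$. By Lemma \ref{levels}
again, there are $h_n\in\Lc_{q-1}$ with $h_n-\chi_\lambda v_n\to0$ in $H^1(K)$. Now
\eqref{orth}, \eqref{meas} and Lemma \ref{local} give
\[
\int\frac{e^{i\xi x_3}}{\zeta-\lambda}\,d\mathfrak m=0,
\qquad\lambda\in\C\setminus\partial U .
\]
By the cone property of $K$, the set $U$ has positive lower density at each point of
$\partial U$. So $\partial U$ has area zero. The projection of
$e^{i\xi x_3}\mathfrak m$ onto $\C$ thus has a Cauchy transform which vanishes almost
everywhere, and hence is the zero measure.

Disintegrating $\mathfrak m$ over $\partial U$, we find a point $\zeta\in\partial U$ and
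a probability measure on $\{x_3:(\zeta,x_3)\in K\}$ for which $e^{i\xi x_3}$ has mean
zero. But by \eqref{thin} the values of $e^{i\xi x_3}$ on this set lie in an open
half-circle. This contradiction, with Theorem \ref{T1} (ii), proves the theorem. \qed

\subsection{Proof of Theorem \ref{T4}}
Here $q=1$, $\gamma=0$ and $c=1$. Write $s=|x_3|-d$, so that
$\cos(\xi x_3)=-\sin(\xi s)$. Fix a smooth even function $\phi_*\ge0$ of $x_3$ with the
following properties. It vanishes exactly for $|s|\le d/4$, and it is at most $1/4$ for
$|s|\le d/2$. It is less than $1$ for $|x_3|<2d$, greater than $1$ for $|x_3|>2d$, and
$\phi_*'(2d)>0$. We consider the solids
\[
K=\{|\zeta|^2+\phi(x_3)\le1\},\qquad\phi=\phi_*+\beta(s),
\]
where $\beta\ge0$ is smooth, supported in $[-d/2,d/2]$, and $\|\beta\|_{C^1}\le1/4$.
They are smooth and diffeomorphic to a ball. They are uniformly Lipschitz, so
\eqref{norm} holds uniformly. Below, $o(1)$ refers to $m\to\infty$ and is uniform in
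$\beta$.

\medskip\noindent\emph{Step 1: one real equation for each angular momentum.}
Let $X_m\subset X$ consist of the functions of angular momentum $m$ which are even in
$x_3$. This subspace reduces $L(\ka)$ and $JJ^*$. The elements of $\Lc_0$ and $\Lc_1$
with angular momentum $m$ are the multiples of
\[
h_m=D_0\zeta^m\qquad\text{and}\qquad v_m=\Big(1-\frac{b|\zeta|^2}{2(m+1)}\Big)h_m ,
\]
respectively. Functions of angular momentum $m$ satisfy
$|\nabla^Au|\ge\big|m/|\zeta|-b|\zeta|/2\big|\,|u|$. So, on such functions, $T$ is
$O(1/m)$, and so is the form \eqref{comm} if $\chi$ is rotation invariant. Moreover
$R_0(-1):L^2_+\to H^1_{\rm loc}$ is compact. By \eqref{istar}, $L(\ka)$ and $L'(\ka)$
are therefore $o(1)$ on $X_m$, for $\ka$ in a fixed interval $[0,r_1]$.

Let $S(\ka)=I-\Re L(\ka)$, acting in $X_m$. We have $\|\tau v_m\|=o(\|v_m\|_{L^2(\R^2)})$,
and $\tau v_m\ne0$ for large $m$. By the contraction principle, for large $m$ the equation
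\[
\ka=\frac{(S(\ka)^{-1}\tau v_m,\tau v_m)}{2\|v_m\|^2_{L^2(\R^2)}}
\]
has a unique solution $\ka^{(m)}\in(0,r_1]$, and $\ka^{(m)}=o(1)$. At $\ka=\ka^{(m)}$,
the vector $\psi=S(\ka)^{-1}\tau v_m$ satisfies $F\psi=i\Ec\Ec^*\psi$. So $F\psi=0$ as
soon as the number
\[
\Theta_m=\|\tau v_m\|^{-2}\,\big(\tau(\cos(\xi_0(\ka^{(m)})x_3)h_m),\psi\big)
\]
vanishes. This number is real. Indeed, the antiunitary map
$u\mapsto\overline{u(x_1,-x_2,x_3)}$ commutes with $\tau$ and $S(\ka)$, and fixes $h_m$
and $v_m$. Expanding $S(\ka)^{-1}$ in a Neumann series and using Lemma \ref{deform}, we
see that $\ka^{(m)}$ and $\Theta_m$ depend continuously on $\beta\in C^\infty$.

\medskip\noindent\emph{Step 2: the sign of $\Theta_m$.}
Put $u_m=v_m/\|\tau v_m\|$ and $e_m=\tau u_m$. Let $\chi$ be a smooth real function of
$x_3$, cut off in a rotation invariant way far from the obstacles. By the above bounds,
the proof of Lemma \ref{local} gives $\tau(\chi u_m)=\chi e_m+o(1)$ and
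\[
(\tau(\chi^2u_m),e_m)=\|\tau(\chi u_m)\|^2+o(1).
\]
Also $\Theta_m=(\tau(\cos(\xi x_3)u_m),e_m)+o(1)$. On $K$ we have
$|\nabla v_m|\asymp m|\zeta|^{m-1}$. Let $\mathbb P_m$ be the probability measure on $\R$
with density proportional to $(1-\phi)_+^m$. Integrating in $\zeta$ and using
\eqref{norm}, we find
\[
C_0^{-1}\int\chi^2d\mathbb P_m-o(1)\le\|\tau(\chi u_m)\|^2
\le C_0\int\chi^2d\mathbb P_m+o(1),
\]
where $C_0\ge1$ depends neither on $\chi$ nor on $\beta$. We apply this to
$\chi^2=\frac12\big(\sqrt{\cos^2(\xi x_3)+\eta}\pm\cos(\xi x_3)\big)$ and let
$\eta\to0$. Thus
\begin{equation}\label{sign}
\pm\Theta_m\ge C_0^{-1}\int(\cos\xi x_3)_\pm\,d\mathbb P_m
-C_0\int(\cos\xi x_3)_\mp\,d\mathbb P_m-o(1).
\end{equation}

\medskip\noindent\emph{Step 3: tuning the profile.}
Let $\ell_j=(2C_0)^{-j}d/4$, $I_j^0=[-\ell_j,\ell_{j+1}]$ and
$I_j^1=[-\ell_{j+1},\ell_j]$. For $i=0,1$ choose a smooth $\beta_j^i\ge0$, supported in
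$[-d/2,d/2]$, whose zero set in $[-d/4,d/4]$ is $I_j^i$. For a sequence
$t=(t_j)_{j\ge1}$ in $[0,1]$, put
\[
\beta=\sum_{j\ge1}\eta_j\big((1-t_j)\beta_j^0+t_j\beta_j^1\big).
\]
We choose successively $\eta_1,m_1,\eta_2,m_2,\dots$, with $1=m_0<m_1<\cdots$ and
\[
0<\eta_j\|\beta_j^i\|_{C^j}\le2^{-j-2}m_{j-1}^{-2}.
\]
Suppose that $t_j=i\in\{0,1\}$. On $I_j^i$ the terms of index at most $j$ vanish, and
the others add up to at most $m_j^{-2}$. So, for $m=m_j$,
\[
(1-m^{-2})^m\,\mathbf 1_{I_j^i}(s)\le(1-\phi)_+^m
\le\big(1-\phi_*-\eta_j\beta_j^i(s)\big)_+^m .
\]
These bounds depend neither on the other parameters nor on the later choices. Both tend
to $\mathbf 1_{I_j^i}(s)$ in $L^1$ as $m\to\infty$. Moreover
\[
C_0^{-1}\int_0^{\ell_j}\sin(\xi s)\,ds-C_0\int_0^{\ell_{j+1}}\sin(\xi s)\,ds
\ge\frac{\xi\ell_j^2}{C_0}\Big(\frac1\pi-\frac18\Big)>0 .
\]
By \eqref{sign}, we can thus take $m_j$ so large that $\Theta_{m_j}>0$ whenever $t_j=0$,
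and $\Theta_{m_j}<0$ whenever $t_j=1$.

Each $\Theta_{m_j}$ is a continuous function of $t$ in the product topology. By the
Poincar\'e--Miranda theorem, any finite number of these functions have a common zero. By
compactness, they all vanish at some $t$. For the corresponding obstacle and large $j$,
$\Lambda_1-(\ka^{(m_j)})^2$ is a real pole of the resolvent continued from $\Im z>0$,
hence an eigenvalue. Finally, $U$ is the unit disc and $\phi$ vanishes only at
$x_3=\pm d$. So the diameters in \eqref{thin} equal $2d=\pi/\sqrt{2b}$. \qed

\section{Appendix}

We prove the continuity statement used in Sections \ref{s6} and \ref{s7}. We consider the
Dirichlet or the Neumann problem, with $c=1$. Let $K_n=\Psi_n(K)$, where the $\Psi_n$ are
diffeomorphisms of $\R^3$ which equal the identity outside a fixed ball and tend to the
identity in $C^1$. Such maps exist in our applications, since the defining functions
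converge in $C^\infty$ and have non-zero gradient on the boundary. Objects attached to
$K_n$ carry the index $n$.

\begin{lemma}\label{deform}
After composition with $\Psi_n$, $T_n$ tends to $T$ in norm from $L^2(K)$ to $H^1(K)$. The
spaces $X_n$ can be identified unitarily with $X$ so that the following holds.

\textup{\textbf{(i)}} $\iota_n^*\to\iota^*$ in norm from $L^2_+$ to $X$. Hence $J_n$,
$L_n(\ka)$ and $\Ec_n(\ka)$ converge in norm, uniformly for small $\ka$.

\textup{\textbf{(ii)}} Let $u_n\in H^1(K_n)$ solve $(H_0-\Lambda_q)u_n=0$. If
$u_n\circ\Psi_n\to u$ strongly (resp.\ weakly) in $H^1(K)$, then $\tau_nu_n\to\tau u$
strongly (resp.\ weakly).
\end{lemma}

\begin{proof}
Composition with $\Psi_n$ maps $\Hc_n$ onto $\Hc$ and $\Hc_n'$ onto $\Hc'$. The transported
scalar products of $\Hc_n$ and of $L^2(K_n)$ converge in norm, because their coefficients
converge uniformly. This gives the convergence of $T_n$. It also shows that the orthogonal
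projections onto the transported spaces $X_n$ converge in norm to the projection onto $X$.
We restrict these projections to $X$ and take their polar parts. This gives unitary maps
$X\to X_n$ which tend to the identity in norm, as maps from $X$ to $\Hc$.

By \eqref{norm}, it remains to check the convergence of the restrictions to $K$. Then (ii)
follows from \eqref{tau}. For (i) we use \eqref{istar}. Composition with $\Psi_n$ tends
strongly to the identity in $H^1_{\rm loc}$, and $R_0(-1):L^2_+\to H^1_{\rm loc}$ is
compact. So the first term of \eqref{istar} converges in norm. The adjoints in $L^2$ of the
composition operators also tend strongly to the identity, and $T$ is compact. So the second
term converges in norm too.
\end{proof}

\end{document}
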